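\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\dd}{{\rm d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\K}{\mathsf K}
\newcommand{\hP}{\widehat\Pi}

\title{\bf The backbone decomposition for general superprocesses, with explosion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a supercritical Galton--Watson tree, the individuals with infinitely many descendants form a subtree, the backbone, and the rest of the population is a collection of finite bushes attached to it. The known analogues for superprocesses attach three kinds of immigration to a branching particle system. They are built from a function $w$, usually minus the logarithm of the extinction probability, which is assumed to be bounded, or locally bounded when the motion is a diffusion.

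We remove these assumptions. The motion is any Borel right process, the branching mechanism is spatially dependent and may be non-local, and $w$ is any $[0,\infty]$-valued function which is excessive for the cumulant semigroup. In this generality the classical decomposition is false, even for an everywhere finite extinction function. We show that it becomes true once a fourth kind of immigration is added, at the places where $w$ blows up along the backbone, and we determine exactly when the new term vanishes. For the superdiffusions of Kyprianou, P\'erez and Ren it vanishes if and only if the diffusion avoids $\{w=\infty\}$. No hypothesis on the existence of excursion measures is needed.
\end{abstract}

\section{Superprocesses and their excessive functions}

Let $E$ be a Lusin topological space, and let $\xi$ be a Borel right process on $E$ with semigroup $\mathcal P$, lifetime $\zeta$ and cemetery $\dagger$. All functions vanish at $\dagger$. We write $\Pi_x$ for the law of $\xi$, and $\Pi_{r,x}$ when it starts at time $r$. The finite measures on $E$ are denoted by $\mathcal M_F(E)$, the bounded non-negative Borel functions by ${\rm bp}(E)$, and $\la f,\mu\ra=\int f\,\dd\mu$.

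We consider branching mechanisms of the form
\[
\psi(x,f)=-\alpha(x)f(x)+\beta(x)f(x)^2-\eta(x,f)+\int\big(e^{-\la f,\nu\ra}-1+af(x)\big)H(x,\dd\nu).
\]
Here and in every integral against $H(x,\dd\nu)$ we abbreviate $a=\nu(\{x\})$ and $\nu^x=\nu-a\delta_x$. The functions $\alpha$ and $\beta\ge0$ are bounded and Borel, $\eta$ is a bounded kernel on $E$, and $H$ is a kernel from $E$ to $\mathcal M_F(E)\setminus\{0\}$ with
\[
\sup_x\int\big(\nu(E)\wedge\nu(E)^2+\nu^x(E)\big)H(x,\dd\nu)<\infty .
\]
This is the class treated by Li \cite{Li}. Branching is local when $\eta=0$ and $H(x,\cdot)$ is carried by the multiples of $\delta_x$.

By \cite[Theorems 2.21 and 5.12]{Li}, there is a right-continuous $\mathcal M_F(E)$-valued Markov process $(X,\mathbb P_\mu)$, the $(\mathcal P,\psi)$-superprocess, such that $\mathbb E_\mu e^{-\la f,X_t\ra}=e^{-\la V_tf,\mu\ra}$ for $f\in{\rm bp}(E)$. The function $V_tf$ is the unique non-negative solution, bounded on finite time intervals, of
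\begin{equation}\label{mild}
V_tf=\mathcal P_tf-\int_0^t\mathcal P_s[\psi(\cdot,V_{t-s}f)]\,\dd s .
\end{equation}
The semigroup $V$ extends to $[0,\infty]$-valued functions by increasing limits.

Put $\gamma(x,\cdot)=\eta(x,\cdot)+\int\nu^xH(x,\dd\nu)$, which is a bounded kernel. Then $\psi(x,f)=-\alpha(x)f(x)-\gamma(x,f)+\psi_0(x,f)$, where
\[
\psi_0(x,f)=\beta(x)f(x)^2+\int\big(e^{-\la f,\nu\ra}-1+\la f,\nu\ra\big)H(x,\dd\nu)
\]
is non-negative and increasing in $f$. With $c=\|\alpha\|+\|\gamma(\cdot,1)\|$ we have $\|V_tf\|\le e^{ct}\|f\|$. Differentiating along the segment from $f$ to $g$ gives
\begin{equation}\label{lip}
|\psi(x,f)-\psi(x,g)|\le C|f-g|(x)+\gamma(x,|f-g|),\qquad f,g\in{\rm bp}(E),
\end{equation}
where $C$ depends only on a bound for $f$ and $g$.

\begin{definition}
A Borel function $w:E\to[0,\infty]$ is \emph{$\psi$-excessive} if $V_tw\le w$ for all $t\geq 0$ and $V_tw\uparrow w$ as $t\downarrow0$.
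\end{definition}

A backbone is a particle system $Z$ for which $Z_t$ is a Poisson sample of the population, with intensity weighted by $w$. The inequality $V_tw\le w$ is forced by this requirement. Indeed, suppose that $Z_t$ is Poisson with intensity $wX_t$ for all $t$, and that $Z$ stays empty once it is empty. Then, starting from $\delta_x$,
\[
e^{-V_tw(x)}={\rm P}(Z_t=0)\ge{\rm P}(Z_0=0)=e^{-w(x)}.
\]
The second condition is a normalisation: whenever $V_tw\le w$ for all $t$, the function $\lim_{t\downarrow0}V_tw$ is $\psi$-excessive.

The main example is $w(x)=-\log\mathbb P_{\delta_x}(\mathcal E)$, where $\mathcal E=\{X_t=0\text{ for some }t\}$. This function is the decreasing limit of $V_s\infty$, so it always satisfies $V_tw\le w$. If $\mathbb P_\mu(\mathcal E)=e^{-\la w,\mu\ra}$ for all $\mu$, as is used in \cite{KPR}, then $V_tw=w$.

From now on $w$ is an arbitrary $\psi$-excessive function. Section \ref{history} reviews earlier work and Section \ref{prelim} collects the ingredients. A stopped version of the decomposition is stated in Section \ref{local} and proved in Section \ref{proof}. The main result, Theorem \ref{main}, is in Section \ref{global}.

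\section{Earlier backbone decompositions}\label{history}

Evans and O'Connell \cite{EO} represented a supercritical superprocess with quadratic branching as its version conditioned on extinction plus immigration along a binary branching process. Engl\"ander and Pinsky \cite{EP} allowed spatially dependent coefficients. Pathwise constructions, in which the excursion measures studied in \cite{DK} give the rate of immigration, appear in Salisbury and Verzani \cite{SV} and Berestycki et al.\ \cite{BKM}. For general branching without motion, the three kinds of immigration were found by Duquesne and Winkel \cite{DW}; see also \cite{BFM}.

Our starting point is the theorem of Kyprianou, P\'erez and Ren \cite{KPR}. It concerns uniformly elliptic diffusions with bounded H\"older coefficients and spatially dependent local branching. Its Assumption (A) is that the extinction function $w$ is locally bounded away from $0$ and $\infty$. Eckhoff et al.\ \cite{EKW} observed that any positive, locally bounded solution of $V_tw=w$ can be used.

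Chen, Ren and Yang \cite{CRY} reached discontinuous motions. They work with symmetric Hunt processes, and assume that $w$ is bounded and that excursion measures exist everywhere on $\{\beta>0\}$. They single out the latter as a key question, and it is also a hypothesis of the spine decomposition in \cite{RSY}. Non-local branching was treated by Murillo-Salas and P\'erez \cite{MP} and, for finitely many types, by Fekete et al.\ \cite{FPPP}, in both cases with spatially independent mechanisms.

Backbones whose particles can die occur in \cite{DW,FFK1} when there is no motion. They also occur in Fleischmann and Swart \cite{FS}, who couple a quadratic superprocess on a compact space to a particle system by means of a smooth positive supersolution. Finite-horizon backbones are described without motion in \cite{FFK1}; the spatial sequel \cite{FFK2} leaves the subcritical case open.

In the present paper $w$ may be unbounded, may take the values $0$ and $\infty$, and may be a strict supersolution. The motion need not be continuous, symmetric or quasi-left-continuous, and the branching may be both spatially dependent and non-local. The backbone can then lose track of part of the mass, and the main point is to recover that mass from the backbone itself. Lemma \ref{exc} also shows that the hypothesis on excursion measures always holds outside a set of potential zero, which is all that is needed.

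We borrow from \cite{EO,BKM,KPR} the method of conditioning on the first branching time and comparing integral equations, and from \cite{KPR} the plan of localising first. Our localisation is by the level sets of $w$, and only the backbone is stopped. We keep the usual boundedness conditions on the coefficients of $\psi$. Thus the unbounded coefficients allowed in \cite{EP}, and the infinite-mean processes in \cite{BFM,BKM}, are not covered.

\section{Preliminaries}\label{prelim}

Write $E_0=\{w<\infty\}$ and $E_\infty=\{w=\infty\}$, and let $\nu_0$ and $\nu_\infty$ be the restrictions of a measure $\nu$ to these sets. For $x\in E_0$ define the $[0,\infty]$-valued functions
\begin{align*}
k(x)&=2\beta(x)w(x)+\int a\big(1-e^{-\la w,\nu\ra}\big)H(x,\dd\nu),\\
\rho(x)&=\beta(x)w(x)^2+\eta(x,w)+\int\big(1-e^{-\la w,\nu\ra}(1+aw(x))\big)H(x,\dd\nu).
\end{align*}
Where both are finite, $\psi(\cdot,w)=(k-\alpha)w-\rho$.

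\subsection{Localisation}

For a path started at time $r$, let
\[
\tau_n=\inf\{s\ge r:w(\xi_s)>n\},\qquad \tau=\tau_\infty=\lim_{n\to\infty}\tau_n .
\]
We call $\tau$ the \emph{blow-up time}.

\begin{lemma}\label{paths}
{\rm(i)} For each $j$, the function $w\wedge j$ is $\lambda$-excessive for $\xi$, for some $\lambda\ge0$. In particular $t\mapsto w(\xi_t)\in[0,\infty]$ is almost surely right-continuous.

{\rm(ii)} For $x\in E_0$ and $n,t<\infty$, the variables $w(\xi_{t\wedge\tau_n})$ and $\int_0^{t\wedge\tau_n}(k+\rho)(\xi_s)\dd s$ are $\Pi_x$-integrable, and
\[
w(\xi_{t\wedge\tau_n})+\int_0^{t\wedge\tau_n}\big(\rho-(k-\alpha)w\big)(\xi_s)\,\dd s,\qquad t\ge0,
\]
is a supermartingale.
\end{lemma}

\begin{proof}
(i) Choose $\lambda\ge0$ such that $\psi(x,g)\le\lambda g(x)$ whenever $0\le g\le je^c$. Equation \eqref{mild} can be rewritten as
\[
V_tf=e^{-\lambda t}\mathcal P_tf+\int_0^te^{-\lambda s}\mathcal P_s[\lambda V_{t-s}f-\psi(\cdot,V_{t-s}f)]\dd s .
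\]
Hence $e^{-\lambda t}\mathcal P_t(w\wedge j)\le V_t(w\wedge j)\wedge j\le w\wedge j$ for $t\le1$. By iteration, $w\wedge j$ is $\lambda$-supermedian.

Next fix $t>0$ and $i<\infty$. By \eqref{mild}, $V_{t-s}(w\wedge i)(\xi_s)$ differs by $O(s)$ from a bounded martingale in $s\in[0,t]$. By Blumenthal's law it therefore converges $\Pi_x$-almost surely to $V_t(w\wedge i)(x)$ along any sequence $s_l\downarrow0$. It is at most $w(\xi_s)$. Letting $i\uparrow\infty$ and then $t\downarrow0$ gives $\liminf_lw(\xi_{s_l})\ge w(x)$. Fatou's lemma now shows that $\mathcal P_s(w\wedge j)\to w\wedge j$ as $s\downarrow0$. So $w\wedge j$ is $\lambda$-excessive, and such functions are right-continuous along the paths of a right process.

(ii) Let $w_j(s)=w\wedge(je^{-cs})$, so that $V_{t-s}w_j(t)\le w_j(s)$ for $s\le t$. Take a partition of $[s,t]$ with mesh $\delta$, and let $r'$ be the first partition point after $r$. Applying \eqref{mild} on each interval gives
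\[
w_j(s)\ge\mathcal P_{t-s}w_j(t)-\int_s^t\mathcal P_{r-s}\big[\psi(\cdot,V_{r'-r}w_j(r'))\big]\dd r .
\]
We have $V_{r'-r}w_j(r')=\mathcal P_{r'-r}w_j(r)+O(\delta)$, and by (i) this tends to $w_j(r)$ boundedly and pointwise as $\delta\to0$. In view of \eqref{lip},
\begin{equation}\label{super}
w_j(t,\xi_t)-\int_0^t\psi(\xi_s,w_j(s))\,\dd s
\end{equation}
is a right-continuous supermartingale.

Put $J(x,f)=\eta(x,f)+\int(1-e^{-\la f,\nu^x\ra})H(x,\dd\nu)$. Use the identity
\[
1-e^{-\la f,\nu\ra}=\big(1-e^{-af(x)}\big)+e^{-af(x)}\big(1-e^{-\la f,\nu^x\ra}\big)
\]
and treat $\{a\le1\}$ and $\{a>1\}$ separately. This gives a constant $C_n$ such that
\begin{align*}
-\psi(x,f)&\ge e^{-n}J(x,f)-C_n&&\text{if }f\in{\rm bp}(E),\ f(x)\le n,\\
k(x)+\rho(x)&\le2J(x,w)+C_n&&\text{if }w(x)\le n .
\end{align*}
Suppose that $je^{-ct}\ge n$ and $s<t\wedge\tau_n$. Then $w_j(s,\xi_s)=w(\xi_s)$, and $-\psi(\xi_s,w_j(s))$ increases with $j$. Stop \eqref{super} at $\tau_n$ and let $j\to\infty$. Monotone convergence first gives
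\[
\Pi_x\Big[w(\xi_{t\wedge\tau_n})+e^{-n}\int_0^{t\wedge\tau_n}J(\xi_s,w)\,\dd s\Big]\le w(x)+C_nt,
\]
which proves the integrability. It then gives the supermartingale property.
\end{proof}

By right-continuity, $\tau_n$ can be computed from countably many times, so the kernels defined below are Borel. For a path started in $E_0$, on $\{\tau_n<\infty\}$ we have $n\le w(\xi_{\tau_n})<\infty$, and hence $\tau_n<\tau$. By (ii) and integration by parts,
\begin{equation}\label{N}
e^{\int_0^t(\alpha-k)(\xi_s)\dd s}w(\xi_t)+\int_0^te^{\int_0^s(\alpha-k)(\xi_l)\dd l}\rho(\xi_s)\,\dd s,
\end{equation}
stopped at $\tau_n$, is a non-negative supermartingale. So if $w(\xi)$ or its left limit vanishes before $\tau$, then from that time on $w(\xi_s)=0$ for all $s$, and $\rho(\xi_s)=0$ for almost all $s$.

\subsection{The mean motion and the exit equation}

Let $\hP_{r,x}$ be the law of the \emph{mean motion}, which moves as $\xi$ and makes additional jumps at rate $\gamma(x,\dd y)$. For local branching, $\hP=\Pi$. Put $\Theta_{r,s}=\exp\int_r^s(\alpha+\gamma(\cdot,1))(\xi_l)\dd l$. The first moments of $X$ are given by $\mathbb E_\mu\la f,X_t\ra=\hP_\mu[\Theta_{0,t}f(\xi_t)]$.

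Fix times $0\le t_1<\dots<t_m=T$ and functions $f_1,\dots,f_m\in{\rm bp}(E)$, and put $\sigma_n=\tau_n\wedge T$. Let $\mathcal B_T$ be the set of bounded non-negative Borel functions on $[0,\infty)\times E$ that vanish at times after $T$. For $b\in\mathcal B_T$ and $n\le\infty$, define
\[
\K_nb(r,x)=\hP_{r,x}\big[\Theta_{r,\tau_n}b(\tau_n,\xi_{\tau_n})\big],\qquad\K=\K_\infty .
\]
The strong Markov property gives $\K_n\K=\K$. By a \emph{source} we mean a signed measure on $[r,\sigma_n]$ of the form
\[
A(\dd s)=\sum_{r\le t_i<\tau_n}f_i(\xi_{t_i})\delta_{t_i}(\dd s)+b(\tau_n,\xi_{\tau_n})\delta_{\tau_n}(\dd s)+g(s,\xi_s)\one_{\{s<\sigma_n\}}\dd s
\]
with integrable total variation. Its total mass is written $A[r,\sigma_n]$. We need two standard Feynman--Kac identities (compare \cite{Dynkin}).

\begin{lemma}\label{FK}
Let $n\le\infty$.

{\rm(i)} Suppose that $p$ is bounded below and $\Pi_{r,x}\int_r^{\sigma_n}|p(s,\xi_s)|\dd s<\infty$. If the function $y(r,x)=\Pi_{r,x}\int e^{-\int_r^sp(l,\xi_l)\dd l}A(\dd s)$ is bounded, then
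\[
y(r,x)=\Pi_{r,x}\Big[A[r,\sigma_n]-\int_r^{\sigma_n}(py)(s,\xi_s)\dd s\Big].
\]

{\rm(ii)} If $p$ and $g$ are bounded, then $\hP_{r,x}\int e^{\int_r^s(p+\gamma(\cdot,1))(l,\xi_l)\dd l}A(\dd s)$ is the unique bounded solution of
\[
y(r,x)=\Pi_{r,x}\Big[A[r,\sigma_n]+\int_r^{\sigma_n}\big((py)(s,\xi_s)+\gamma(\xi_s,y(s))\big)\dd s\Big].
\]
If $p\ge0$, it dominates every bounded subsolution.
\end{lemma}

\begin{proof}
For (i), the Markov property and Fubini's theorem give
\[
\Pi_{r,x}\int_r^{\sigma_n}(py)(s,\xi_s)\dd s=\Pi_{r,x}\int\big(1-e^{-\int_r^sp}\big)A(\dd s).
\]
For (ii), condition on the first additional jump and apply (i). Uniqueness and comparison follow from Gronwall's lemma.
\end{proof}

We say that $v\in\mathcal B_T$ solves the \emph{exit equation} $\mathsf E_n(f,b)$ if, for all $r\le T$ and $x\in E$,
\[
v(r,x)=\Pi_{r,x}\Big[\sum_{r\le t_i<\tau_n}f_i(\xi_{t_i})+b(\tau_n,\xi_{\tau_n})-\int_r^{\sigma_n}\psi(\xi_s,v(s))\dd s\Big].
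\]
From here on, $C$ denotes constants that depend only on $\psi$, $T$, $m$ and bounds for the data. They do not depend on $n$.

\begin{lemma}\label{stab}
Let $n\le\infty$. If $v$ solves $\mathsf E_n(f,b)$, then
\begin{equation}\label{hatform}
v(r,x)=\K_nb(r,x)+\hP_{r,x}\Big[\sum_{r\le t_i<\tau_n}\Theta_{r,t_i}f_i(\xi_{t_i})-\int_r^{\sigma_n}\Theta_{r,s}\psi_0(\xi_s,v(s))\dd s\Big].
\end{equation}
If also $v'$ solves $\mathsf E_n(f,b')$, then $|v-v'|\le C\K_n|b-b'|$. In particular, solutions are unique.
\end{lemma}

\begin{proof}
Formula \eqref{hatform} is Lemma \ref{FK}(ii) with $p=\alpha$. Since $\psi_0\ge0$, it shows that $v,v'\le C$. By \eqref{lip}, $|v-v'|$ is then a subsolution in Lemma \ref{FK}(ii), with $p=C$ and source $|b-b'|(\tau_n,\xi_{\tau_n})\delta_{\tau_n}$.
\end{proof}

For a measure-valued path $\omega$, let $F_r(\omega)=\sum_{t_i\ge r}\la f_i,\omega_{t_i-r}\ra$ and $F=F_0$. Put $u(r,x)=-\log\mathbb E_{\delta_x}e^{-F_r(X)}$. Iterating \eqref{mild} gives
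\[
u(r,x)=\Pi_{r,x}\Big[\sum_{t_i\ge r}f_i(\xi_{t_i})-\int_r^T\psi(\xi_s,u(s))\dd s\Big].
\]
By the strong Markov property, $u$ solves $\mathsf E_n(f,u)$ for every $n\le\infty$. Define $\vartheta\in\mathcal B_T$ by
\[
\vartheta(r,x)=\hP_{r,x}\Big[\sum_i\one_{\{r\le t_i<\tau\}}+\tau\wedge T-r\Big],\qquad r\le T.
\]
Then \eqref{hatform} with $n=\infty$ gives
\begin{equation}\label{uK}
|u-\K u|\le C\vartheta .
\end{equation}
Moreover, since $\tau_n\uparrow\tau$,
\begin{equation}\label{small}
\K_n\vartheta(r,x)\le C\,\hP_{r,x}\Big[\sum_i\one_{\{\tau_n\le t_i<\tau\}}+\tau\wedge T-\tau_n\wedge T\Big]\longrightarrow0
\end{equation}
boundedly and pointwise as $n\to\infty$.

\subsection{The immigrating superprocess}

Kill $\xi$ by the multiplicative functional $m_{r,t}=\one_{\{t<\tau\}}\exp\{-\int_r^tk(\xi_s)\dd s\}$. By Lemma \ref{paths}, its set of permanent points is $E_0$. The killed process is therefore a Borel right process on $E_0$; see \cite[\S61]{Sharpe}. Let $(X^*,\mathbb P^*_\mu)$, $\mu\in\mathcal M_F(E_0)$, be the superprocess with this motion and with the mechanism $\psi^\circ$ obtained from $\psi$ by replacing $H(x,\dd\nu)$ with $e^{-\la w,\nu\ra}H(x,\dd\nu)$. Functions on $E_0$ are extended by zero. The mechanism $\psi^\circ$ belongs to our class, and where $k+\rho<\infty$,
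\[
\psi^*(x,f):=k(x)f(x)+\psi^\circ(x,f)=\psi(x,f+w)-\psi(x,w).
\]
So $X^*$ is the usual $\psi^*$-superprocess, with its unbounded linear term moved into the motion. Theorem \ref{main}(iv) below identifies it with the conditioned process when $V_tw=w$.

Let $u^*(r,x)=-\log\mathbb E^*_{\delta_x}e^{-F_r(X^*)}$ on $E_0$, and $u^*=0$ on $E_\infty$. Then
\[
u^*(r,x)=\Pi_{r,x}\Big[\sum_{t_i\ge r}m_{r,t_i}f_i(\xi_{t_i})-\int_r^Tm_{r,s}\psi^\circ(\xi_s,u^*(s))\dd s\Big].
\]
Since $-\psi^\circ(x,f)\le\|\alpha\|f(x)+\gamma(x,f)$, Lemma \ref{FK}(ii) with $n=\infty$ gives
\begin{equation}\label{ustar}
u^*\le C\vartheta .
\end{equation}
For $n<\infty$, the strong Markov property at $\tau_n$ and Lemma \ref{FK}(i) with $p=k$ give
\begin{equation}\label{exitstar}
u^*(r,x)=\Pi_{r,x}\Big[\sum_{r\le t_i<\tau_n}f_i(\xi_{t_i})+u^*(\tau_n,\xi_{\tau_n})-\int_r^{\sigma_n}\psi^*(\xi_s,u^*(s))\dd s\Big].
\end{equation}

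\subsection{Excursion measure}

Every superprocess in our class has a L\'evy--Khintchine representation
\[
V_tf(x)=\lambda_t(x,f)+\int\big(1-e^{-\la f,\nu\ra}\big)L_t(x,\dd\nu).
\]
Put $\ell_t(x)=\lambda_t(x,1)=\inf_{\theta>0}V_t\theta(x)/\theta$. If $\ell_t(x)=0$ for all $t>0$, then $L_t(x,\cdot)$, $t>0$, is an entrance law for $X$ killed at $0$. It defines a $\sigma$-finite measure $\mathbb N_x$ on paths indexed by $(0,\infty)$; see \cite[\S8.4]{Li} or \cite[\S2.3]{CRY}. By the Markov property, $\mathbb N_x(1-e^{-F_r})=u(r,x)$ for $r\notin\{t_1,\dots,t_m\}$.

\begin{lemma}\label{exc}
For every superprocess in our class, the set
\[
D=\{x:\beta(x)>0\text{ and }\ell_t(x)>0\text{ for some }t>0\}
\]
has potential zero. That is, $\Pi_x\int_0^\infty\one_D(\xi_s)\dd s=0$ for all $x$.
\end{lemma}

\begin{proof}
We have $\theta\ell_s\le V_s\theta\le\theta e^{cs}$ and $V_t\theta\ge0$. So \eqref{mild} gives
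\[
\theta^2\int_0^t\mathcal P_{t-s}[\beta\ell_s^2]\,\dd s\le\int_0^t\mathcal P_{t-s}[\psi_0(\cdot,V_s\theta)]\,\dd s\le\theta e^{ct}.
\]
Letting $\theta\to\infty$ shows that the first integral vanishes. Fix $x$ and integrate over $t$. We find that $\int_0^\infty\mathcal P_r[\beta\ell_s^2](x)\dd r=0$ for almost every $s$, and hence along some sequence $s_j\downarrow0$. Finally, $V_{s+t}\theta\le V_s(e^{ct}\theta)$ gives $\ell_{s+t}\le e^{ct}\ell_s$. Therefore $D=\bigcup_j\{\beta\ell_{s_j}>0\}$.
\end{proof}

The set $D$ need not be empty: take uniform motion on $\mathbb R$ and $\psi(x,f)=\one_{\{0\}}(x)f(x)^2$. We write $\mathbb N^*_x$ for the excursion measure of $X^*$, and set $\mathbb N^*_x=0$ where it does not exist.

\subsection{The backbone}

Let $q=\rho/w$ on $\{0<w<\infty\}$. For $x$ in this set, put
\[
M_t=\frac{w(\xi_t)}{w(x)}\exp\Big\{\int_0^t(\alpha-k+q)(\xi_s)\dd s\Big\}\one_{\{t<\tau,\ w(\xi_t)>0\}} .
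\]
The integrand is $-\psi(\cdot,w)/w$. Let $S_n$ be the minimum of $\tau_n$ and the first time that $w(\xi)<1/n$. By the remark after \eqref{N}, the event in the indicator is $\bigcup_n\{t<S_n\}$, so the integral is finite on it. Lemma \ref{paths}(ii) and integration by parts show that $M_t\one_{\{t<S_n\}}$ is a supermartingale. Hence so is its increasing limit $M_t$.

By \cite[\S62]{Sharpe}, the supermartingale multiplicative functional $M$ defines a right process on $\{0<w<\infty\}$. Its laws satisfy $\Pi^w_x[G;S<\zeta]=\Pi_x[GM_S;S<\infty]$ for stopping times $S$ and non-negative $\mathcal F_S$-measurable $G$. Under $\Pi^w_x$, the function $w(\xi)$ is bounded on compact subintervals of $[0,\zeta)$.

\begin{definition}\label{backbone}
In the \emph{backbone} $Z$, particles move independently according to $\Pi^w$ and branch at rate $q$. A particle that reaches the lifetime of its motion disappears. A particle that branches at $x$ is replaced by a point measure $\chi$ of offspring, and the branch point receives a mark $\nu\in\mathcal M_F(E)$. The law of $(\chi,\nu)$ is $\rho(x)^{-1}$ times the sum of the following three measures:
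\begin{itemize}
\item $\beta(x)w(x)^2$ times the unit mass at $(2\delta_x,0)$;
\item the image of $w(y)\eta(x,\dd y)$ under $y\mapsto(\delta_y,0)$;
\item the restriction of $H(x,\dd\nu)\,{\rm Pois}_{w\nu_0}(\dd\chi)$ to the set where $\chi\notin\{0,\delta_x\}$ or $\nu_\infty\ne0$.
\end{itemize}
Here ${\rm Pois}_{w\nu_0}$ is the law of a Poisson random measure with intensity $w\nu_0$.
\end{definition}

Almost surely $0<\rho(x)<\infty$ at each branch point. In particular $\eta(x,E_\infty)=0$ there, and the three masses add up to $\rho(x)$. The process is built generation by generation on the Ulam--Harris tree, and $Z_t$ is the point measure of the particles alive at time $t$. We do not assume that $Z_t$ is finite, or that finitely many generations are born by time $t$. For local branching, the motion, branching rate, offspring law and marks are those of \cite{KPR}.

\section{Local backbone decomposition}\label{local}

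\begin{definition}\label{dress}
Let $\mu\in\mathcal M_F(E)$. Under $\mathbf P_\mu$, start $Z$ from a Poisson random measure with intensity $w\mu_0$, and let $X^*$ be an independent process with law $\mathbb P^*_{\mu_0}$. Given the marked backbone, attach the following independent immigrants, each started at the time at which it is attached.
\begin{itemize}
\item[i)] \textbf{Continuum immigration.} While a particle is at $x$, paths immigrate in a Poissonian way at rate $2\beta(x)\,\dd s\,\dd\mathbb N^*_x$.
\item[ii)] \textbf{Discontinuous immigration.} While a particle is at $x$, paths immigrate in a Poissonian way at rate $\dd s\int ae^{-\la w,\nu\ra}H(x,\dd\nu)\,\dd\mathbb P^*_\nu$.
\item[iii)] \textbf{Branch point immigration.} At a branch point with mark $\nu$, one path with law $\mathbb P^*_{\nu_0}$ immigrates.
\end{itemize}
Let $I^{\mathbb N^*}_t$, $I^{\mathbb P^*}_t$ and $I^{\rm br}_t$ be the sums of the respective immigrants at time $t$, and put
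\[
\Lambda_t=X^*_t+I^{\mathbb N^*}_t+I^{\mathbb P^*}_t+I^{\rm br}_t .
\]
\end{definition}

Now stop each line of descent at its time $\tau_n$. This may be a birth time. Let $\mathcal L_n$ be the collection, with multiplicity, of the space-time points $(s,z)$ at which lines are stopped. At these points $n\le w(z)<\infty$.

Let $Z^n$ be the part of the marked backbone that precedes $\mathcal L_n$. Let $\Lambda^n$ be the sum of $X^*$ and the immigrants attached to $Z^n$; the immigrants themselves are not stopped. Every point of the backbone has finitely many ancestors, and $w$ is bounded along its ancestral line. Hence $Z^n_t\uparrow Z_t$ and $\Lambda^n_t\uparrow\Lambda_t$.

The mass placed directly in $E_\infty$ is recorded by
\[
Q_n=\delta_0\otimes\mu_\infty+\sum_{(s,\nu)}\delta_s\otimes\nu_\infty,
\]
where the sum is over the times and marks of the branch points of $Z^n$. We write $f+h$ for the family $(f_1,\dots,f_{m-1},f_m+h)$.

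\begin{theorem}\label{loc}
Let $b\in\mathcal B_T$ and $h\in{\rm bp}(E)$ with $h\le w$, and let $n\ge1\vee\|b\|$ be finite. Then $\mathsf E_n(f+h,b+u^*)$ has a solution $v$, and
\[
\mathbf E_\mu\Big[e^{-F(\Lambda^n)-\la b,Q_n\ra}\prod_{(s,z)\in\mathcal L_n}\Big(1-\frac{b(s,z)}{w(z)}\Big)\prod_{z\in Z^n_T}\Big(1-\frac{h(z)}{w(z)}\Big)\Big]=e^{-\la v(0),\mu\ra}.
\]
Here $u^*$ is computed from $f$, not from $f+h$.
\end{theorem}

\section{Proof of Theorem \ref{loc}}\label{proof}

Suppose that $0<w(x)<\infty$. Let $g(r,x)\in[0,1]$ be the expectation in Theorem \ref{loc} for a backbone started from one particle at $(r,x)$, with the terms $X^*$ and $\delta_0\otimes\mu_\infty$ omitted. Define
\[
y=w(1-g)\text{ on }\{0<w<\infty\},\qquad y=0\text{ on }\{w=0\},\qquad y=b\text{ on }E_\infty .
\]
Then $y=b$ on $\{w>n\}$, and $0\le y\le w\wedge n$ everywhere. By the exponential formula for the initial Poisson measure, the expectation in the theorem equals $\exp\{-\la u^*(0)+y(0),\mu\ra\}$. It remains to show that $v=u^*+y$ solves the exit equation.

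Fix $(s,x)$ with $w(x)\le n$ and $k(x)+\rho(x)<\infty$. Abbreviate
\[
W=e^{-\la w,\nu\ra},\qquad U=e^{-\la u^*(s),\nu\ra},\qquad Y=e^{-\la y(s),\nu\ra},
\]
and define, with all functions evaluated at $(s,x)$,
\begin{align*}
\phi&=2\beta u^*+\int aW(1-U)H(x,\dd\nu),\\
R&=\beta\big(w^2-(w-y)^2\big)+\eta(x,y(s))\\
&\qquad+\int\Big[1-W-awW-U\big(Y-W-a(w-y)W\big)\Big]H(x,\dd\nu).
\end{align*}
The function $\phi$ is non-negative and bounded. Also put
\[
B=h(\xi_T)\one_{\{T<\tau_n\}}+b(\tau_n,\xi_{\tau_n}).
\]

\begin{lemma}\label{first}
For all $r\le T$ and $x\in E$,
\[
y(r,x)=\Pi_{r,x}\Big[B-\int_r^{\sigma_n}\big((k+\phi-\alpha)y-\phi w-R\big)(s,\xi_s)\,\dd s\Big].
\]
\end{lemma}

\begin{proof}
If $w(x)>n$, both sides equal $b(r,x)$. At points where $w=\rho=0$ we have $\eta(x,y(s))=0$ and $W=Y=1$ for $H(x,\cdot)$-almost every $\nu$, so that $R=0$. By the remark after \eqref{N}, both sides therefore vanish if $w(x)=0$.

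Suppose now that $0<w(x)\le n$. Let $z$ be the trajectory of the first particle and $d$ the time at which it branches or disappears. On $\{s<d\}$, the law of $z$ up to time $s$ has density
\begin{equation}\label{dens}
M_se^{-\int_r^sq(\xi_l)\dd l}=\frac{w(\xi_s)}{w(x)}e^{\int_r^s(\alpha-k)(\xi_l)\dd l}\one_{\{s<\tau\}}
\end{equation}
with respect to $\Pi_{r,x}$. The same holds at the stopping time $\sigma_n$.

This law is absolutely continuous with respect to that of the motion of $X^*$. By Lemma \ref{exc}, the measure $\mathbb N^*_{z(s)}$ therefore exists for almost every $s<d$ with $\beta(z(s))>0$. By Campbell's formula, given $z$ and $d$, the immigration of kinds i) and ii) along $z$ contributes the factor $e^{-\Phi_{d\wedge\sigma_n}}$, where $\Phi_s=\int_r^s\phi(l,z(l))\dd l$.

Let $G$ be the conditional expectation of all the remaining factors, given the life of the first particle. There are three cases.
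\begin{itemize}
\item If the particle disappears by time $\sigma_n$, then $G=1$.
\item If $\sigma_n<d$, then $1-G=B/w(z(\sigma_n))$.
\item If it branches at time $s<\sigma_n$, then $1-G=R(s,z(s))/\rho(z(s))$.
\end{itemize}
To check the last case, use the three measures in Definition \ref{backbone}. The first two give the terms in $\beta$ and $\eta$. In the third, if $\nu_\infty=0$, the Poisson expectation of $\prod_{\chi}g$ is $Y$. The excluded outcomes $\chi=0$ and $\chi=\delta_{z(s)}$ contribute $W$ and $a(w-y)W$ to it, and the immigrant contributes the factor $U$. If $\nu_\infty\ne0$, then $W=0$ and no outcome is excluded. The offspring, the immigrant and the term in $Q_n$ together contribute $UY$, because $y=b$ and $u^*=0$ on $E_\infty$. This computation also shows that $0\le R\le\rho$.

Now write
\[
1-e^{-\Phi_{d\wedge\sigma_n}}G=\int_r^{d\wedge\sigma_n}\phi(s,z(s))e^{-\Phi_s}\dd s+e^{-\Phi_{d\wedge\sigma_n}}(1-G).
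\]
Take expectations, multiply by $w(x)$ and use \eqref{dens}. With $p=k+\phi-\alpha$, we obtain
\[
y(r,x)=\Pi_{r,x}\Big[e^{-\int_r^{\sigma_n}p}B+\int_r^{\sigma_n}e^{-\int_r^sp}\,(\phi w+R)(s,\xi_s)\dd s\Big].
\]
No restriction to $\{w(\xi_s)>0\}$ is needed, since $B$ and, for almost every $s$, the integrand vanish off that event. By Lemma \ref{paths}(ii), $p$ and $R$ are integrable along the path up to $\sigma_n$. Lemma \ref{FK}(i) completes the proof.
\end{proof}

\begin{lemma}\label{algebra}
Wherever $w\le n$ and $k+\rho<\infty$,
\[
(k+\phi-\alpha)y-\phi w-R=\psi(\cdot,u^*+y)-\psi^*(\cdot,u^*).
\]
\end{lemma}

\begin{proof}
All the integrals involved converge absolutely. On both sides, the terms in $\alpha$ and $\eta$ are $-\alpha y-\eta(x,y)$, and the terms in $\beta$ are $\beta(y^2+2u^*y-2wu^*)$. The integrand against $H$ on the left is
\[
a(1-WU)y-aW(1-U)w-\big[1-W-awW-U\big(Y-W-a(w-y)W\big)\big].
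\]
On the right it is
\[
\big[UY-1+a(u^*+y)\big]-\big[W(U-1)+au^*\big].
\]
Both reduce to $UY-1+ay+W-WU$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{loc}]
Add \eqref{exitstar} to the equation in Lemma \ref{first}, and apply Lemma \ref{algebra}. The result is $\mathsf E_n(f+h,b+u^*)$ for $v=u^*+y$.
\end{proof}

\section{Global backbone decomposition}\label{global}

The mass that $\Lambda$ misses is found by giving each stopped particle the weight $1/w$. Put
\[
Y_n=Q_n+\sum_{(s,z)\in\mathcal L_n}\frac1{w(z)}\,\delta_{(s,z)} .
\]

\begin{lemma}\label{Gamma}
There is a random measure $\Gamma$ on $[0,\infty)\times E$, determined by $\mu$ and the marked backbone, such that for all $T$ and $\varphi\in\mathcal B_T$,
\[
\la\varphi,\Gamma\ra=\lim_{n\to\infty}\la\K\varphi,Y_n\ra\quad\mathbf P_\mu\text{-a.s.},\qquad
\mathbf E_\mu\la\varphi,\Gamma\ra=\hP_\mu\big[\Theta_{0,\tau}\varphi(\tau,\xi_\tau)\big].
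\]
Moreover, almost surely,
\begin{equation}\label{prod}
e^{-\la\K\varphi,Q_n\ra}\prod_{(s,z)\in\mathcal L_n}\Big(1-\frac{\K\varphi(s,z)}{w(z)}\Big)\longrightarrow e^{-\la\varphi,\Gamma\ra}.
\end{equation}
\end{lemma}

\begin{proof}
Apply Section \ref{proof} with $f=0$, $h=0$ and boundary function $\varepsilon b$, where $\varepsilon$ is small. Then $u^*=0$, and $y=y_{n,\varepsilon}$ solves $\mathsf E_n(0,\varepsilon b)$. By \eqref{hatform} and the monotonicity of $\psi_0$,
\begin{equation}\label{lin}
0\le\varepsilon\K_nb-y_{n,\varepsilon}\le\delta_\varepsilon,\qquad\delta_\varepsilon(r,x):=C\,\hP_{r,x}\int_r^T\psi_0(\xi_s,C\varepsilon)\dd s .
\end{equation}
By dominated convergence, $\delta_\varepsilon/\varepsilon\to0$ boundedly and pointwise as $\varepsilon\downarrow0$. On the other hand,
\[
\varepsilon^{-1}\Big(1-e^{-\varepsilon\la b,Q_n\ra}\prod_{\mathcal L_n}(1-\varepsilon b/w)\Big)\uparrow\la b,Y_n\ra .
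\]
So for a backbone started from one particle at $(r,x)$, the mean of $\la b,Y_n\ra$ is $\K_nb(r,x)/w(x)$. In particular $\mathbf E_\mu\la b,Y_n\ra\le\la\K_nb(0),\mu\ra$.

Given $Z^n$ and $\mathcal L_n$, the points of $\mathcal L_n$ start independent backbones, by the strong Markov property. Also $\K_{n+1}\K=\K$. Hence $\la\K\varphi,Y_n\ra$, $n\geq1$, is a non-negative martingale. Its almost sure limit is linear and positive in $\varphi$, and has mean at most $\la\K\varphi(0),\mu\ra$. This bound makes the limit almost surely continuous along each monotone sequence in $\mathcal B_T$. On a Lusin space, a map with these three properties is given by a kernel \cite{Getoor}. This defines $\Gamma$, consistently in $T$.

For $n>\|\K\varphi\|$, minus the logarithm of the left side of \eqref{prod} lies between $\la\K\varphi,Y_n\ra$ and $(1-\|\K\varphi\|/n)^{-1}\la\K\varphi,Y_n\ra$. This proves \eqref{prod}.

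Finally, take $b=\K\varphi$ in \eqref{lin}. Jensen's inequality, \eqref{prod} and Theorem \ref{loc} give
\[
\varepsilon\,\mathbf E_\mu\la\varphi,\Gamma\ra\ge-\log\mathbf E_\mu e^{-\varepsilon\la\varphi,\Gamma\ra}=\lim_n\la y_{n,\varepsilon}(0),\mu\ra\ge\la\varepsilon\K\varphi(0)-\delta_\varepsilon(0),\mu\ra .
\]
Dividing by $\varepsilon$ and letting $\varepsilon\downarrow0$ gives the formula for the mean.
\end{proof}

We complete Definition \ref{dress} as follows.
\begin{itemize}
\item[iv)] \textbf{Blow-up immigration.} Given $\Gamma$, and independently of everything else, let $I^\infty$ be a $(\mathcal P,\psi)$-superprocess into which the mass $\Gamma(\dd s,\dd x)$ is introduced at time $s$. That is, $\mathbf E_\mu[e^{-F(I^\infty)}\mid\Gamma]=e^{-\la u,\Gamma\ra}$ for every choice of the $t_i$ and $f_i$.
\end{itemize}
Such a process exists. Letting the mass at $(s,x)$ wait until time $s$, without moving or branching, defines a superprocess of our class on $[0,\infty)\times E$, and $\Gamma$ is finite on bounded time intervals. Unlike the other immigrants, $I^\infty$ has the original mechanism $\psi$.

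\begin{theorem}\label{main}
Let $w:E\to[0,\infty]$ be any $\psi$-excessive function, let $\mu\in\mathcal M_F(E)$, and put
\[
\Delta_t=X^*_t+I^{\mathbb N^*}_t+I^{\mathbb P^*}_t+I^{\rm br}_t+I^\infty_t=\Lambda_t+I^\infty_t,\qquad t\ge0.
\]
\begin{itemize}
\item[\rm(i)] The process $(\Delta,\mathbf P_\mu)$ has the same finite-dimensional distributions as $(X,\mathbb P_\mu)$. In particular it is Markovian.
\item[\rm(ii)] Given $(\Lambda_s,I^\infty_s)_{s\le t}$, the measure $Z_t$ is Poisson with intensity $w\Lambda_t$.
\item[\rm(iii)] The classical decomposition holds, that is, $\Lambda$ has the law of $X$, if and only if $\hP_\mu(\tau<\zeta)=0$. This is also equivalent to $\Gamma=0$ almost surely.
\item[\rm(iv)] If $V_tw=w$ for all $t$ and $\la w,\mu\ra<\infty$, then $\dd\mathbb P^*_\mu=e^{\la w,\mu\ra-\la w,X_t\ra}\dd\mathbb P_\mu$ on $\sigma(X_s:s\le t)$.
\end{itemize}
\end{theorem}

\begin{proof}
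Take $b=\K\varphi$ in Theorem \ref{loc} and let $n\to\infty$. By \eqref{prod} and bounded convergence,
\begin{equation}\label{limit}
\mathbf E_\mu\Big[e^{-F(\Lambda)-\la\varphi,\Gamma\ra}\prod_{z\in Z_T}\Big(1-\frac{h(z)}{w(z)}\Big)\Big]=\lim_{n\to\infty}e^{-\la v_n(0),\mu\ra},
\end{equation}
where $v_n$ solves $\mathsf E_n(f+h,\K\varphi+u^*)$.

(i) Choose $h=0$ and $\varphi=u$. The left side of \eqref{limit} is then $\mathbf E_\mu e^{-F(\Delta)}$. Since $u$ solves $\mathsf E_n(f,u)$, Lemma \ref{stab}, \eqref{uK} and \eqref{ustar} give
\[
|v_n-u|\le C\K_n\big(|\K u-u|+u^*\big)\le C\K_n\vartheta .
\]
By \eqref{small}, the right side of \eqref{limit} is $e^{-\la u(0),\mu\ra}=\mathbb E_\mu e^{-F(X)}$.

(ii) Apply \eqref{limit} once with $(f,h)$ and once with $(f+h,0)$. The two exit equations differ only in their boundary functions. By \eqref{ustar}, these differ by at most $C\vartheta$. By Lemma \ref{stab} and \eqref{small}, the two limits agree. A monotone class argument gives
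\[
\mathbf E_\mu\Big[\prod_{z\in Z_T}\Big(1-\frac{h(z)}{w(z)}\Big)\,\Big|\,(\Lambda_s)_{s\le T},\ \Gamma|_{[0,T]\times E}\Big]=e^{-\la h,\Lambda_T\ra}.
\]
By monotone convergence this extends to $h=w(1-e^{-g})$ on $E_0$, for every Borel $g\ge0$. This is the Laplace functional of the stated Poisson measure. Finally, $(I^\infty_s)_{s\le T}$ depends on the rest of the construction only through $\Gamma|_{[0,T]\times E}$.

(iii) By Lemma \ref{Gamma}, $\Gamma=0$ almost surely if and only if $\hP_\mu(\tau<\zeta)=0$. In that case $\Lambda=\Delta$. In general, (i), Lemma \ref{Gamma} and the strong Markov property give
\[
\mathbb E_\mu\la1,X_t\ra-\mathbf E_\mu\la1,\Lambda_t\ra=\mathbf E_\mu\la1,I^\infty_t\ra=\hP_\mu[\Theta_{0,t};\tau\le t<\zeta].
\]
If $\hP_\mu(\tau<\zeta)>0$, this is positive for some $t$.

(iv) Let $G\ge0$ be a functional of the path up to time $t$. On $\{Z_0=0\}$ we have $Z_t=0$, $\Gamma=0$ and $\Delta=X^*$. So by (i) and (ii),
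\[
\mathbb E_\mu\big[G(X)e^{-\la w,X_t\ra}\big]=\mathbf E_\mu\big[G(\Delta)e^{-\la w,I^\infty_t\ra};Z_t=0\big]\ge e^{-\la w,\mu\ra}\,\mathbb E^*_\mu[G(X^*)].
\]
For $G=1$ the two ends are equal, because $V_tw=w$. Hence they are equal for every $G$.
\end{proof}

If $\mathbb P_\mu(\mathcal E)=e^{-\la w,\mu\ra}$ for all $\mu$, then (iv) says that $\mathbb P^*_\mu=\mathbb P_\mu(\cdot\mid\mathcal E)$. The condition in (iii) holds when $w$ is bounded. It also holds when branching is local, $\xi$ is a diffusion and $w$ is locally bounded. So the decompositions of \cite{KPR,CRY} are special cases. For the motions considered in those papers, the criterion takes a simpler form.

\begin{cor}\label{regular}
Suppose that $\xi$ is one of the following:
\begin{itemize}
\item[\rm(a)] a uniformly elliptic diffusion with bounded H\"older continuous coefficients, killed on leaving a domain $E\subseteq\mathbb R^d$;
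\item[\rm(b)] a symmetric Hunt process with transition densities with respect to its symmetrising measure.
\end{itemize}
Then $\Lambda$ has the law of $(X,\mathbb P_\mu)$ if and only if, $\hP_\mu$-almost surely, the mean motion never visits $\{w=\infty\}$. In particular it suffices that $w$ be finite.
\end{cor}

\begin{proof}
A visit to $E_\infty$ implies $\tau<\zeta$. For the converse, we claim that for each bounded $\lambda$-excessive function $f$,
\begin{equation}\label{reg}
f(\xi_{\tau_n})\to f(\xi_\tau)\qquad\Pi_x\text{-a.s. on }\{\tau<\zeta\}.
\end{equation}
Taking $f=w\wedge j$ and letting $j\to\infty$ then gives $w(\xi_\tau)=\infty$ on this event. The same conclusion holds under $\hP_\mu$. Indeed, the mean motion is made of pieces of $\xi$, finitely many in each bounded time interval, and with probability one no piece ends exactly at its own blow-up time.

In case (b), start $\xi$ from its symmetrising measure and reverse time on $\{t<\zeta\}$. The right-continuity of $f(\xi_s)$ becomes left-continuity of $f(\xi_{s-})$. So the left limit of $f(\xi)$ at each $s\in(0,\zeta)$ is $f(\xi_{s-})$. The existence of densities transfers this to every starting point, and quasi-left-continuity gives \eqref{reg}.

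In case (a), we show by the classical Evans--Vasilesco argument that $f(\xi_t)$ is continuous on $[0,\zeta)$. For $d=1$, the function $f$ is itself continuous. For $d\ge2$, let $O$ be a ball with closure in $E$, let $L$ be the generator, and let $G$ be the Green function of $L-\lambda$ in $O$. We use two facts from elliptic potential theory (see \cite{Herve,HS,CW}). First, on $O$, the function $f$ is the sum of a potential $G\kappa$ and a continuous function. Second, $G$ is continuous off the diagonal, and near the diagonal it is comparable to the Newtonian or logarithmic kernel, locally uniformly in $O$.

By Lusin's theorem, $\kappa=\sum_j\kappa_j$, where each $\kappa_j$ has compact support on which $G\kappa$ is continuous. Since $G\kappa_j$ and $G(\kappa-\kappa_j)$ are lower semicontinuous, $G\kappa_j$ is also continuous on that support. By Dini's theorem, $\int_{|x-y|<\delta}G(x,y)\kappa_j(\dd y)\to0$ as $\delta\to0$, uniformly for $x$ in the support. For any $x$, a nearest point $x'$ of the support satisfies $|x'-y|\le2|x-y|$ for all $y$ in the support. So the convergence is uniform in all $x$, and $G\kappa_j$ is continuous on $O$.

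The tails $\sum_{j>l}G\kappa_j$ are $\lambda$-excessive in $O$ and decrease to $0$. By the supermartingale maximal inequality, they tend to $0$ in probability along the path, uniformly on bounded time intervals before the exit from $O$. Hence $f(\xi_t)$ is continuous until that exit. Using countably many balls, and the Markov property at rational times, completes the proof.
\end{proof}

We close with three examples. The first shows that the fourth immigration is needed within the setting of \cite{KPR} once Assumption (A) is dropped.

\begin{example}
Let $\xi$ be Brownian motion on $\mathbb R$ and $\psi(x,f)=\one_{\{x<0\}}f(x)^2$. The process becomes extinct exactly when no mass ever reaches $[0,\infty)$. So the extinction function is $w(x)=3/x^2$ for $x<0$, and $w=\infty$ on $[0,\infty)$. Backbone particles diffuse with drift $2/|x|$ towards the origin and split in two at rate $3/x^2$. For a non-zero $\mu$ on $(-\infty,0)$, the process $\Lambda$ never charges $[0,\infty)$. All the mass there comes from $\Gamma$, which is carried by $[0,\infty)\times\{0\}$.
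\end{example}

The second shows that, for general motions, finiteness of $w$ is not enough.

\begin{example}
Let $E=[0,1)\cup\{2,3,\dots\}$. The motion moves right at unit speed on $[0,1)$. At the moment it would reach $1$, it jumps to $j\ge2$ with probability $p_j$ proportional to $j^{-2}$, and it stays there. Take $\psi(x,f)=f(x)^2$ on $[0,1)$ and $\psi(j,f)=-f(j)+f(j)^2/j$. For $x\in[0,1)$ and $t\ge1-x$,
\[
V_tf(x)=\Big(1-x+\Big[\sum_jp_jV_{t-1+x}f(j)\Big]^{-1}\Big)^{-1}.
\]
Since $\sum_jjp_j=\infty$, the extinction function is $w(j)=j$ and $w(x)=1/(1-x)$. It is finite everywhere, bounded below by $1$, and satisfies $V_tw=w$.

Start from $\mu=\delta_0$. Then $\tau=1$, and $\Lambda_t=0$ for all $t\ge1$, although $X$ survives with probability $1-e^{-1}$. The backbone is a Yule process with rate $1/(1-t)$, and
\[
\Gamma=\Big(\lim_{n\to\infty}n^{-1}\la1,Z_{1-1/n}\ra\Big)\,\delta_1\otimes\sum_jp_j\delta_j .
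\]
\end{example}

The third shows that supercriticality plays no role.

\begin{example}
Fix a horizon $T>0$ and a Borel function $g:E\to[0,\infty]$. For the superprocess whose motion is the space-time process $(s,\xi_s)$, the function
\[
w(s,x)=\one_{\{s<T\}}V_{T-s}g(x)
\]
is $\psi$-excessive. So Theorem \ref{main} gives a finite-horizon backbone decomposition of every superprocess in our class, including the critical and subcritical ones. The choice $g=\infty$ gives $w(s,x)=-\log\mathbb P_{\delta_x}(X_{T-s}=0)$ for $s<T$, and yields a spatial version of the $T$-prolific backbone of \cite{FFK1}.
\end{example}

\end{document}
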